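\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dbar}{\bar\partial}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[The Brian\c con-Skoda exponent for ideals of minors]
{The optimal Brian\c con-Skoda exponent for ideals of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

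\begin{document}
\maketitle

\section{Introduction}

Let $J=(g_1,\ldots,g_\ell)$ be an ideal in the ring $\cO_n$ of germs of holomorphic
functions at $0\in\C^n$. A germ $\phi$ lies in the integral closure $\overline{J^N}$
precisely when $|\phi|\le C|g|^N$, and the theorem of Brian\c con and Skoda,
\cite{BS}, is the inclusion
\begin{equation}\label{bs}
\overline{J^{\ell+k-1}}\subset J^k,\qquad k\ge1.
\end{equation}
It was extended to regular rings in \cite{LS}, and to classes of singular rings
in \cite{LT} and \cite{AH}. Recently Ma, McDonald, R.G., and Schwede,
\cite[Corollary~A]{MMRS}, proved \eqref{bs}, for ideals of analytic spread at most $\ell$, in
every \emph{birational derived splinter}. This is a reduced Noetherian ring $R$ such that
$R\to\RG(W,\cO_W)$ has a left inverse in the derived category whenever
$W\to\Spec R$ is proper and birational. Regular and, more generally, pseudo-rational local
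rings of any characteristic have this property, see \cite{MMRS}. In particular this
covers $\cO_n$ and rational singularities.

\emph{Throughout the paper $R$ denotes a local domain of dimension $n\ge 1$ that is a
birational derived splinter.}

\smallskip
Let $f$ be an $r\times m$ matrix over $R$, $r\le m$, let $I_t(f)$ be the ideal generated by
its minors of size $t$, $1\le t\le r$, and put
$$
c_t=(r-t+1)(m-t+1).
$$
The analytic spread of $I_t(f)$ can be as large as $rm$ if $t<r$, and $r(m-r)+1$ if $t=r$.
Andersson, \cite[Theorem~1.4]{A}, found that for maximal minors over $\cO_n$
one can nevertheless do much better than \eqref{bs}:
\begin{equation}\label{and}
\overline{I_r(f)^{\min(n,m-r+1)}}\subset I_r(f).
\end{equation}
In this paper we find the best exponent for minors of all sizes and for all powers $k$.
Write $kt-1=qr+\rho$ with $0\le\rho<r$, let $x_+=\max(x,0)$, and define
\begin{equation}\label{nu}
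\begin{aligned}
\nu'&=\min_{1\le j\le t}\left\lceil\frac{(r-j+1)(m+q-j+1)+(\rho-j+1)_+}{t-j+1}\right\rceil,\\
\nu&=\max(c_t+k-1,\ \nu').
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $f$ be any $r\times m$ matrix over $R$, let $1\le t\le r\le m$, and let $k\ge1$. If
$k\ge2$, assume that $\min(t,r-t)!$ is invertible in $R$. Then
$$
\overline{I_t(f)^{\nu}}\subset I_t(f)^k.
$$
For every choice of $r,m,t,k$, the inclusion with $\nu-1$ in place of $\nu$ fails over some
local ring of a complex variety with rational singularities, and, for each prime $p$, over some
regular local ring of characteristic $p$.
\end{thm}

If $k=1$ or $t=r$, the theorem puts no condition on the characteristic, and the term $j=t$ in
\eqref{nu} shows that $\nu=c_t+k-1$. Analytic spreads are at most $n$, so
together with \eqref{bs} we obtain two extensions of \eqref{and}.

\begin{cor}\label{cor}
For every $r\times m$ matrix $f$ over $R$, and all $t$ and $k$,
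$$
\overline{I_t(f)^{\min(n,c_t)}}\subset I_t(f),\qquad
\overline{I_r(f)^{\min(n,m-r+1)+k-1}}\subset I_r(f)^k.
$$
\end{cor}

Thus for the submaximal minors of an $r\times r$ matrix the exponent $4$ is enough,
where \eqref{bs} may require $r^2$. The corollary suggests that $c_t+k-1$ should
always be enough, but this is false. For the $2$-minors of a $3\times3$ matrix, $\nu=4$ if $k=1$,
whereas $\nu=k+4$ if $k\ge2$. In general, the term $j=1$ gives
\begin{equation}\label{asym}
\nu\le k+\max\big(c_t-1,\ \lceil (rm-1)/t\rceil\big),
\end{equation}
with equality if $t<r$ and $k$ is large.

Examples~\ref{ex1} and~\ref{ex2} below show that Corollary~\ref{cor} is sharp in $\cO_n$
for every $n$, and that, given $r,m,t$ and $n\ge rm$, the exponent $\nu$ is sharp in $\cO_n$ for
all but finitely many $k$. We do not know whether, for the remaining $k$, it can be lowered
if one only considers the rings $\cO_n$.

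\smallskip
Theorem~\ref{main} comes from a result that involves all sizes of minors at once.
For $a=(a_1,\ldots,a_r)\in\N^r$, where $0\in\N$, let
$$
I^a(f)=I_1(f)^{a_1}\cdots I_r(f)^{a_r},\qquad \gamma_j(a)=\sum_{t\ge j}(t-j+1)a_t,
$$
and let $\cJ_a(f)$ be the sum of the ideals $I^b(f)$ over all $b\in\N^r$ such that
\begin{equation}\label{cond}
\gamma_j(b)+c_j>\gamma_j(a),\qquad j=1,\ldots,r.
\end{equation}
We let $X=(x_{ij})$ be an $r\times m$ matrix of indeterminates.

\begin{thm}\label{shape}
For every $r\times m$ matrix $f$ over $R$ and every $a\in\N^r$,
$$
\overline{I^a(f)}\subset\cJ_a(f).
$$
Conversely, let $\Lambda$ be $\C$ or $\F_p$, and let $\fb\subset\Lambda[X]$ be an ideal that
does not contain $\cJ_a(X)$. Then $\overline{I^a(f)}\not\subset\fb(f)$ for some matrix $f$ over
a local ring of a $\Lambda$-variety, which has rational singularities if
$\Lambda=\C$ and is smooth if $\Lambda=\F_p$.
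\end{thm}

Over $\C$, the ideal $\cJ_a(X)$ is the multiplier ideal of $I^a(X)$, and there is a
corresponding statement for arbitrary ideals. It characterizes the multiplier ideal
$\cJ(\fa)$ as the smallest possible right hand side in a Brian\c con-Skoda theorem for the
specializations of $\fa$.

\begin{thm}\label{univ}
Let $\fa\ne0$ and $\fb$ be ideals in $S=\C[x_1,\ldots,x_M]$. If $\cJ(\fa)\subset\fb$, then
$$
\overline{\fa R}\subset\fb R
$$
for every homomorphism $S\to R$. If $\cJ(\fa)\not\subset\fb$, then this inclusion fails for
some $\C$-algebra homomorphism from $S$ to a local ring of a complex variety with rational
singularities.
\end{thm}

For instance, let $\fb$ be a radical ideal whose components have codimension at most $c$.
Localizing at these components one sees, as in \cite{ELS}, that $\cJ(\fb^{c+k-1})$ is
contained in the symbolic power $\fb^{(k)}$. Hence
$\overline{(\fb R)^{c+k-1}}\subset\fb^{(k)}R$, however degenerate the map $S\to R$ is. The
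classical inclusion \eqref{bs} is the case of a linear subspace.

\smallskip
Our last result concerns products of unrelated ideals, and takes the dimension into account.

\begin{thm}\label{prod}
For $j=1,\ldots,h$, let $S_j\to R$ be a homomorphism from a Noetherian ring, let
$\fb_j\subset S_j$ be an ideal such that $S_j/\fb_j$ has projective dimension at most $m_j$ over $S_j$,
$m_j\ge1$, and let $J_j=\fb_jR$. Suppose that $J_1\cdots J_h$ is nonzero and proper, and
let $\ell\le n$ be its analytic spread. If
$$
\phi\in\overline{J_1^{s_1}\cdots J_h^{s_h}}
$$
whenever $1\le s_j\le m_j$ and $s_1+\cdots+s_h\le\ell+h-1$, then $\phi\in J_1\cdots J_h$.
\end{thm}

When $R=\cO_n$ and each $\fb_j$ is generated by $m_j$ variables, this is
\cite[Theorem~1.2]{A}, with $\ell$ instead of $n$. Since $\Z[X]/I_t(X)$ has projective
dimension $c_t$, by \cite{HE}, any of the factors may now be an ideal of $t$-minors, with
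$m_j=c_t$.

\begin{remark}
The multiplier ideals of $I_t(X)$ were computed by Johnson, \cite{J}, and the multiplier and
test ideals of $I^a(X)$ by Henriques and Varbaro, \cite{HV}; this is where
the inequalities \eqref{cond} come from. For local rings of smooth complex varieties the
direct parts of Theorems~\ref{shape} and~\ref{univ} can be derived from these
formulas and the restriction theorem, \cite[Section~9.5.A]{L}, and for regular rings
of characteristic $p$ one can use test ideals. To our knowledge, the new points are the
inclusions for singular rings and in mixed characteristic, their optimality, the exponent $\nu$,
and Theorem~\ref{prod}.

The use of a derived splitting is taken from \cite{MMRS}. Rodr\'\i guez-Villalobos and Schwede,
\cite{RS}, express the condition $\cJ(\fa)\subset\fb$, in a regular ring of characteristic zero,
as the vanishing of a morphism in the derived category. The duality step in
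Proposition~\ref{transfer} is a form of their argument.
\end{remark}

In Section~\ref{sec2} we show how a vanishing theorem on a modification of $\Spec S$
leads to an inclusion in every $S$-algebra $R$, and prove Theorem~\ref{univ}.
In Section~\ref{sec3} we establish the required vanishing for generic matrices over $\Z$ and deduce
Theorems~\ref{shape} and~\ref{main}. Theorem~\ref{prod} is proved in Section~\ref{sec4}
by a different, constructive, argument. For holomorphic functions it leads to an
integral formula for the solution of the division problem, which is given in Section~\ref{sec5}.

\section{The multiplier ideal and base change}\label{sec2}

By a \emph{model} of $R$ we mean an integral scheme $W$, proper and birational over $\Spec R$.
Suppose that $\phi\in\overline J$ and that $J\cO_W$ is invertible. If $g$ is a local
generator, then $\phi/g$ is integral over $\cO_W$. Adjoining these quotients we get a
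model, finite over $W$, on which $\phi$ is a section of the ideal generated by $J$.
The hypothesis on $R$ enters through the following lemma, cf.\ \cite{MMRS}.

\begin{lma}\label{split}
Let $P=(\cdots\to P_1\to P_0)$ be a bounded complex of finite free $R$-modules, let
$\epsilon\colon P\to R$ be a chain map, and let $W$ be a model of $R$. If $\phi\in R$ is in
the image of
$$
\epsilon\colon\mathbb H^0(W,\cO_W\otimes P)\to H^0(W,\cO_W),
$$
then $\phi\in\epsilon(P_0)$.
\end{lma}

\begin{proof}
The hypercohomology group is $H^0(\RG(W,\cO_W)\otimes P)$. Let $v$ be an element that is mapped
to $\phi$, and let $\theta$ be a left inverse of $R\to\RG(W,\cO_W)$. Then $\epsilon$ maps
$(\theta\otimes1)v\in H_0(P)$ to $\theta(\phi)=\phi$.
\end{proof}

Let $S$ be a polynomial ring over $\Lambda$, where $\Lambda$ is $\Z$ or a field, and let
$\fa\subset S$ be a nonzero ideal. Suppose that $\pi\colon Y\to\Spec S$ is projective and
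birational, that $Y$ is integral and smooth over $\Lambda$, and that $\fa\cO_Y=\cO_Y(-D)$ is
invertible. Let $K$ be the divisor of the Jacobian determinant of $\pi$. It is effective and
exceptional, so $H^0(Y,\cO_Y(K))=S$, and
$$
\cJ=H^0(Y,\cO_Y(K-D))
$$
is an ideal in $S$.

\begin{prop}\label{transfer}
If $H^i(Y,\cO_Y(K-D))=0$ for all $i>0$, then $\overline{\fa R}\subset\cJ R$ for every
homomorphism $S\to R$.
\end{prop}

\begin{proof}
We use Grothendieck duality, \cite{H}. The functor $\mathbf R\pi_*$ has a right adjoint $\pi^!$, we have
$\pi^!S\simeq\cO_Y(K)$, and $\pi^!\mathcal M\simeq\cO_Y(K)\otimes\mathbf L\pi^*\mathcal M$,
naturally in the perfect complex $\mathcal M$. By assumption
$\RG(Y,\cO_Y(K-D))$ is the module $\cJ$. The inclusion
$$
\iota\colon\cO_Y(K-D)\to\cO_Y(K)=\pi^!S
$$
is therefore adjoint to a map of modules $\cJ\to S$, namely the restriction of the trace
$S=H^0(Y,\cO_Y(K))\to S$. As the trace is $S$-linear, this map factors through
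$\cJ\subset S$, and so $\iota$ factors through $\pi^!\cJ\to\pi^!S$. Let $P$ be a finite
resolution of $\cJ$ by finitely generated projective $S$-modules, and let $\epsilon$ be the composite
$P\to\cJ\subset S$. After a twist by $\cO_Y(-K)$ we find that the inclusion of $\cO_Y(-D)$ in
$\cO_Y$ factors in the derived category as
\begin{equation}\label{factor}
\cO_Y(-D)\longrightarrow\cO_Y\otimes_SP\stackrel{\epsilon}{\longrightarrow}\cO_Y.
\end{equation}

Next we find a model of $R$ that maps to $Y$. Let $\fp$ be the kernel of $S\to R$. A regular
system of parameters of $S_\fp$ defines a lexicographic valuation, whose ring dominates $S_\fp$
and has the same residue field. By the valuative criterion, $Y$ has a point over $\fp$ with
this residue field. Hence the generic point of $\Spec R$ lifts to $Y\times_S\Spec R$. The
closure of the lift is a model $W$, with an $S$-morphism $\tau\colon W\to Y$.

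Let $\phi\in\overline{\fa R}$. We may assume that $\fa R\ne0$. Then $\tau^*\cO_Y(-D)\to\cO_W$ is
injective with image $\fa\cO_W$, and after passing to a finite cover as above, $\phi$ is a
global section of $\tau^*\cO_Y(-D)$. If we apply $\mathbf L\tau^*$ to \eqref{factor}, we see that
$\phi$ is in the image of $\mathbb H^0(W,\cO_W\otimes_SP)$. By Lemma~\ref{split}, applied to
$R\otimes_SP$, we get $\phi\in\cJ R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Let $Y$ be a projective log resolution of $\fa$. Then $\cJ=\cJ(\fa)$ by definition, and the
hypothesis of Proposition~\ref{transfer} is the local vanishing theorem,
\cite[Theorem~9.4.1]{L}. This proves the first statement.

For the second one, choose by Bertini's theorem a smooth effective divisor $\Theta$ on $Y$ such
that $K+\Theta$ and $2K+\Theta$ are very ample. We form Demazure's graded ring of the
$\mathbb Q$-divisor $K+\Theta/2$. Thus, with an indeterminate $T$,
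$$
\mathcal A=\bigoplus_{i\ge0}\cO_Y\big(iK+\lfloor i/2\rfloor\Theta\big)T^i,\qquad
Z=\Spec_Y\mathcal A,\qquad A=H^0(Z,\cO_Z).
$$
Notice that $A_0=S$ and $A_1=ST$. We claim that $Z\to\Spec A$ is proper and birational, and that
$\Spec A$ is a variety with rational singularities.

The even part $A'$ of $A$ is the section ring of the very ample divisor $2K+\Theta$, so it is
finitely generated. The relative spectrum $Z'$ of the even part of $\mathcal A$ is the total
space of $\cO_Y(-2K-\Theta)$, which is proper over the cone $\Spec A'$. Since $Z$ is finite
over $Z'$, it follows that $A$ is finite over $A'$ and that $Z\to\Spec A$ is proper. It is
birational because $S[T]\subset A$.

If $\kappa$ and $\eta$ are local equations of $K$ and $\Theta$, then locally
$$
\mathcal A=\cO_Y[x,y]/(x^2-\eta y),\qquad x=T/\kappa,\quad y=T^2/\kappa^2\eta.
$$
As $\Theta$ is smooth, $Z$ has only transversal $A_1$-singularities, and these are rational.
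To prove the claim it is therefore enough to show that no graded piece of $\mathcal A$ has higher
cohomology. For $i=0$ this holds since $S$ is smooth, and for $i=1$ it is the
Grauert-Riemenschneider theorem, $K$ being a canonical divisor of $Y$. For $i=2j\ge2$ and
$i=2j+1\ge3$ the divisors are
$$
K+(K+\Theta)+(j-1)(2K+\Theta)\qquad\text{and}\qquad K+j(2K+\Theta),
$$
so the relative Kodaira vanishing theorem applies. The claim is proved.

Now take $g\in\cJ(\fa)\setminus\fb$. Since $g$ is a section of $\cO_Y(K-D)$, the element $gT$ is
a global section of $\fa\cO_Z$, and hence $gT\in\overline{\fa A}$ by the valuative criterion.
On the other hand, the part of degree one of $\fb A$ is $\fb T$, so $gT\notin\fb A$. It remains
to localize $A$ at a suitable maximal ideal.
\end{proof}

\section{The ideals generated by minors}\label{sec3}

In this section $S=\Lambda[X]$, where $\Lambda$ is a field or a localization of $\Z$, and we
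write $I_t$, $I^a$, $\cJ_a$ for the ideals associated with $X$. The ideal $I_j$ is prime, and we
let $v_j$ be the order valuation of the regular local ring $S_{I_j}$. A product of minors has
\emph{shape} $b\in\N^r$ if it has $b_t$ factors of size $t$ for each $t$. We need the following
facts from standard monomial theory, see \cite{DEP} and \cite[Theorems~10.4 and~10.9]{BV}.

A product of minors of shape $b$ has $v_j=\gamma_j(b)$. The ring $S$ has a $\Lambda$-basis
consisting of products of minors, such that each ideal $\{v_j\ge s\}$ is spanned by the basis
elements that it contains. Consequently
\begin{equation}\label{Ja}
\cJ_a=\{g\in S:\ v_j(g)+c_j>\gamma_j(a),\ 1\le j\le r\}.
\end{equation}
Moreover, if $\min(t,r-t)!$ is invertible in $\Lambda$, and trivially if $k=1$, then
\begin{equation}\label{power}
I_t^k=\{g\in S:\ v_j(g)\ge k(t-j+1),\ 1\le j\le t\}.
\end{equation}

Let $Y\to\Spec S$ be the blow-up of $I_1I_2\cdots I_r$. This is the affine version of the space
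of complete collineations, and the next lemma is classical, cf.\ \cite{V}. We give the
proof since we need it over $\Z$.

\begin{lma}\label{coll}
The scheme $Y$ is smooth over $\Lambda$, and it is the base change of the corresponding
scheme over $\Z$. There are prime divisors $E_1,\ldots,E_r$ on $Y$, with valuations
$v_1,\ldots,v_r$, such that $I^a\cO_Y=\cO_Y(-D_a)$ and
$$
D_a=\sum_j\gamma_j(a)E_j,\qquad K=\sum_j(c_j-1)E_j.
$$
\end{lma}

\begin{proof}
We blow up $I_1,\ldots,I_r$ one after the other. Up to permutations of rows and columns, a chart
of the first blow-up is given by $x_{11}=e_1$ and $x_{ij}=e_1y_{ij}$ for $(i,j)\ne(1,1)$. Its
Jacobian is $e_1^{c_1-1}$. For $i,j\ge2$ we replace the coordinates $y_{ij}$ by
$x'_{ij}=y_{ij}-y_{i1}y_{1j}$. Row and column operations then show that $I_t$ becomes
$e_1^tI_{t-1}(X')$, with $I_0=(1)$. The next step is thus the blow-up of $I_1(X')$, and so on.
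In the end $Y$ is covered by affine spaces over $\Lambda$, defined and glued by formulas that do not depend on
$\Lambda$. Each of them has functions $e_1,\ldots,e_r$ among its coordinates, such that $I_t$ is
generated by $\prod_{j\le t}e_j^{t-j+1}$ and the Jacobian is $\pm\prod_je_j^{c_j-1}$.

After $j-1$ steps, the part of a chart where $e_1\cdots e_{j-1}\ne0$ is an open subset of
$\Spec S$ on which $I_j$ is generated by the $c_j$ coordinates that are blown up next. The
order of vanishing along $e_j=0$ is therefore $v_j$, in every chart.
\end{proof}

By the lemma and \eqref{Ja},
\begin{equation}\label{sections}
H^0(Y,\cO_Y(K-D_a))=\cJ_a,\qquad H^0(Y,\cO_Y(-D_a))=\overline{I^a}.
\end{equation}

Suppose now that $\Lambda=\F_p$, and let $Q=p^e$. The $e$-th iterate of the Cartier operator on
rational forms of top degree can be written $g\,dx\mapsto\Phi_Q(g)\,dx$. The map $\Phi_Q$ is
additive, $\Phi_Q(g_1^Qg_2)=g_1\Phi_Q(g_2)$, and among the monomials with all exponents less than
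$Q$ it sends $\prod x_{ij}^{Q-1}$ to $1$ and the others to $0$. The Cartier operator
preserves the regular top forms on the smooth variety $Y$, so for each divisor $G$ on $Y$ we have
$$
\Phi_Q\colon\cO_Y(K-QG)\to\cO_Y(K-G).
$$

Following \cite{MSV} and \cite{HV}, let $\Delta$ be the product of the $r+m-1$ minors whose main
diagonals are the diagonals $\{x_{ij}:\ j-i=\text{const}\}$ of $X$. There are two factors of each
size less than $r$, and $m-r+1$ factors of size $r$, so
$$
v_j(\Delta)=(r-j)(r-j+1)+(m-r+1)(r-j+1)=c_j.
$$
Thus the divisor of $\Delta$ on $Y$ is at least $K+E$, where $E=\sum E_j$. It follows that
$\Psi_Q(g)=g^Q\Delta^{Q-1}$ defines an additive map
\begin{equation}\label{psi}
\Psi_Q\colon\cO_Y(K-G)\to\cO_Y\big(K-QG-(Q-1)E\big).
\end{equation}
The polynomial $\Delta$ is homogeneous, and its leading term in the lexicographic order is
$\prod x_{ij}$. Since $\prod x_{ij}^{Q-1}$ is the only monomial of its degree that is not killed by
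$\Phi_Q$, we get $\Phi_Q(\Delta^{Q-1})=1$. Hence $\Phi_Q\Psi_Q$ is the identity.

The next proof is a Frobenius splitting argument in the manner of Mehta and van der Kallen,
\cite{MK}.

\begin{prop}\label{vanish}
If $\Lambda=\F_p$ or $\Lambda=\Z$, then $H^i(Y,\cO_Y(K-D_a))=0$ for all $i>0$ and $a\in\N^r$.
\end{prop}

\begin{proof}
First let $\Lambda=\F_p$. If $0\le B\le(Q-1)E$, then the identity map $\Phi_Q\Psi_Q$ of
$\cO_Y(K-G)$ factors through $\cO_Y(K-QG-B)$, as a map of abelian sheaves. We thus have injections
\begin{equation}\label{inj}
H^i(Y,\cO_Y(K-G))\hookrightarrow H^i(Y,\cO_Y(K-QG-B)).
\end{equation}
Take $G=D_a$, $B=D_{(1,\ldots,1)}$, and $Q$ large. The divisor $-B$ is ample by the definition
of $Y$, and $-D_a$ is globally generated, so $-G'=-QD_a-B$ is ample. A second
application of \eqref{inj}, with $B=0$, embeds $H^i(Y,\cO_Y(K-G'))$ in $H^i(Y,\cO_Y(K-Q'G'))$ for
every power $Q'$ of $p$. By Serre's theorem this group is zero when $Q'$ is large.

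Now let $\Lambda=\Z$, and let $M=H^i(Y,\cO_Y(K-D_a))$, which is a finitely generated $\Z[X]$-module.
The long exact sequence for multiplication by $p$ embeds $M/pM$ in the corresponding group over
$\F_p$, so $M=pM$ for every prime $p$. Each maximal ideal of $\Z[X]$ contains a prime number,
and hence $M=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
The inclusion follows from Proposition~\ref{transfer}, applied to the map $\Z[X]\to R$ that sends $X$ to $f$,
in view of Proposition~\ref{vanish} and \eqref{sections}. If $\Lambda=\C$, then $Y$ is a log
resolution, so $\cJ_a=\cJ(I^a)$, and the converse follows from Theorem~\ref{univ}.

Let $\Lambda=\F_p$ and $g\in\cJ_a\setminus\fb$. Take $Q\ge rm$, and consider the matrix
$f=(x_{ij}^Q)$ over $S$ and the polynomial $\phi=\Psi_Q(g)$. Since $K\le(Q-1)E$, \eqref{psi}
shows that $\phi$ is a section of $\cO_Y(-QD_a)$. The ideal $I^a(f)$ is generated by the $Q$-th
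powers of the elements of $I^a$, so $I^a(f)\cO_Y=\cO_Y(-QD_a)$, and thus $\phi\in\overline{I^a(f)}$.
In the same way $\fb(f)$ is generated by $Q$-th powers of elements of $\fb$, so
$\Phi_Q(\fb(f))\subset\fb$. As $\Phi_Q(\phi)=g$, we conclude that $\phi\notin\fb(f)$, and this
remains true after localization at some maximal ideal of $S$.
\end{proof}

To obtain Theorem~\ref{main} we must decide when $\cJ_a\subset I_t^k$, for $I^a=I_t^N$.
Fix $t$, $k$, and an integer $N\ge0$. We call $b\in\N^r$ \emph{admissible} if
\begin{equation}\label{adm}
\gamma_j(b)+c_j>N(t-j+1),\qquad 1\le j\le t.
\end{equation}
This is \eqref{cond}, since the inequalities with $j>t$ are automatic. We call $b$ \emph{deficient}
if $\gamma_i(b)<k(t-i+1)$ for some $i\le t$.

\begin{lma}\label{comb}
There is a $b$ that is both admissible and deficient if and only if $N<\nu$.
\end{lma}

\begin{proof}
Let $\lambda_s(b)=b_s+\cdots+b_r$. Then $\lambda_s(b)$ is nonincreasing in $s$, and
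$\gamma_j(b)=\lambda_j(b)+\cdots+\lambda_r(b)$. Let $\beta$ be the shape of a product of $q$ minors
of size $r$ and, if $\rho>0$, one minor of size $\rho$. Then
$$
\gamma_j(\beta)=q(r-j+1)+(\rho-j+1)_+,
$$
so the numerator in \eqref{nu} is $\gamma_j(\beta)+c_j$. Thus $\beta$ is admissible if and only if
$N<\nu'$. It is always deficient, because $\gamma_1(\beta)=kt-1$. We also have
$q\le\lambda_s(\beta)\le q+1\le k$ for $1\le s\le r$, and therefore
\begin{equation}\label{beta}
\gamma_j(\beta)\ge k(t-j+1)-1,\qquad 1\le j\le t.
\end{equation}

If $N<c_t+k-1$, we get an admissible and deficient $b$ by taking $b_t=k-1$, $b_{t-1}$ large (if $t>1$),
and all other entries zero. This proves the ``if'' part.

For the converse, suppose that $N\ge c_t+k-1$, that $b$ is admissible, and that
$\gamma_i(b)\le ku-1$, where $u=t-i+1\ge1$. We must show that $\beta$ is admissible. Let
$$
\xi(x)=\frac{(r-t+x)(m-t+x)-1}{x},\qquad x>0,
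$$
so that $c_j-1=x\,\xi(x)$ for $x=t-j+1$. From \eqref{adm} with $j=i$ we get
$$
\xi(u)>N-k\ge c_t-1=\xi(1).
$$
The function $\xi$ is convex if $t<r$ and increasing if $t=r$, so it follows that $\xi(x)>N-k$ for
all $x\ge u$. If $j\le i$ and $x=t-j+1$, then \eqref{beta} gives
$$
\gamma_j(\beta)+c_j\ge x\big(k+\xi(x)\big)>Nx,
$$
as required. If $j>i$, it is enough to show that $\gamma_j(\beta)\ge\gamma_j(b)$. Suppose not.
Then $\lambda_s(b)>\lambda_s(\beta)\ge q$ for some $s\ge j$, and hence
$\lambda_{s'}(b)\ge q+1\ge\lambda_{s'}(\beta)$ for all $s'<j$. This implies
$\gamma_i(b)>\gamma_i(\beta)\ge ku-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $a$ so that $I^a=I_t^N$. If $N=\nu$, no admissible $b$ is deficient. By \eqref{power} we then
have $\cJ_a\subset I_t^k$ over $\Z[1/\min(t,r-t)!]$, and over $\Z$ if $k=1$. Hence
$\cJ_a(f)\subset I_t(f)^k$, and the inclusion follows from Theorem~\ref{shape}.

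If $N=\nu-1$, take a product $g$ of minors whose shape is admissible and deficient. Then
$g\in\cJ_a$, and $v_i(g)<k(t-i+1)$ for some $i\le t$, so that $g\notin I_t^k$ over any field.
Now apply the second part of Theorem~\ref{shape} with $\fb=I_t^k$.
\end{proof}

We end this section with the examples in $\cO_n$ that were announced in the introduction.

\begin{ex}\label{ex1}
Let $\mu=\min(n,c_t)$. Let $f$ be the block sum of the identity matrix of size $t-1$ and an
$(r-t+1)\times(m-t+1)$ matrix whose entries are $z_1^\mu,\ldots,z_\mu^\mu$ and zeros. Then
$I_t(f)=(z_1^\mu,\ldots,z_\mu^\mu)$. The monomial $z_1^{\mu(k-1)}(z_1\cdots z_\mu)^{\mu-1}$ has
degree $\mu(\mu+k-2)$, so it lies in $\overline{I_t(f)^{\mu+k-2}}$, but it is not in $I_t(f)^k$.
Thus Corollary~\ref{cor} is sharp in $\cO_n$, and so is Theorem~\ref{main} when $n\ge c_t$ and
$\nu=c_t+k-1$.
\end{ex}

\begin{ex}\label{ex2}
Let $t<r$, and let $\beta$ be as in the proof of Lemma~\ref{comb}. For $2\le j\le t$ we have
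$t(r-j+1)>r(t-j+1)$, and therefore
\begin{equation}\label{grow}
\gamma_j(\beta)-k(t-j+1)\to\infty,\qquad k\to\infty.
\end{equation}
For large $k$ the minimum in \eqref{nu} is thus attained at $j=1$, so that
$\nu'=k+\lceil(rm-1)/t\rceil$ and equality holds in \eqref{asym}.

Let $e=rm\le n$, and let $g\in\C[X]$ be a product of minors of shape $\beta$. On $gI_1^{e-1}$ we have
$v_1\ge kt+e-2\ge t(\nu'-1)$. By \eqref{grow} and \eqref{sections} it follows that
$gI_1^{e-1}\subset\overline{I_t^{\nu'-1}}$ for large $k$. Now let $z_{ij}$ be $e$ of the coordinates
in $\C^n$, and put
$$
f=(z_{ij}^e),\qquad \phi=g(f)\prod z_{ij}^{e-1}.
$$
The last product has degree $e(e-1)$, so it is integral over $I_1(f)^{e-1}$. Hence
$\phi\in\overline{I_t(f)^{\nu'-1}}$. But $g$ is homogeneous of degree $kt-1$, so no monomial of $\phi$
lies in the monomial ideal $I_1(f)^{kt}$, which contains $I_t(f)^k$. Together with Example~\ref{ex1}
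this shows that $\nu$ is sharp in $\cO_n$ for all large $k$.
\end{ex}

\section{Products of several ideals}\label{sec4}

The proof of Theorem~\ref{prod} follows the pattern of \cite[Section~3]{A}, with \v Cech cochains
instead of differential forms. The Koszul complexes used there can be replaced by other resolutions,
because the only property needed is that multiplication by the generators is homotopic to zero.
A related observation about the Buchsbaum-Eisenbud complex, due to Bhatt, is recorded in
\cite[Section~2]{MMRS}.

Take a resolution of $S_j/\fb_j$ of length at most $m_j$ by finitely generated projective modules,
beginning with $S_j$, and tensor it with $R$. We get a complex of free modules
$$
F^j:\qquad 0\to F^j_{m_j}\stackrel{d}{\to}\cdots\stackrel{d}{\to}F^j_1\stackrel{d}{\to}F^j_0=R,
$$
in general not exact, with $dF^j_1=J_j$. Let $g_{j\alpha}\in R$ be the images of generators of $\fb_j$.
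Each of these generators acts as zero on $S_j/\fb_j$, and so it acts on the resolution by a null-homotopic map.
Thus there are $R$-linear maps $\theta_{j\alpha}\colon F^j_\bullet\to F^j_{\bullet+1}$ such that
\begin{equation}\label{homot}
d\theta_{j\alpha}+\theta_{j\alpha}d=g_{j\alpha}.
\end{equation}
Let $P^j$ be the complex with $P^j_i=F^j_{i+1}$ for $i\ge0$, and let $P=P^1\otimes\cdots\otimes P^h$.
The maps $F^j_1\to R$ induce a chain map $\epsilon\colon P\to R$ with $\epsilon(P_0)=J_1\cdots J_h$.

Suppose that $(\cC,\delta)$ is an associative differential graded $R$-algebra, where $\delta$ has
degree $1$. We let $d$ act on $\cC\otimes F^j$ through the second factor, without sign, and give the
tensor product of $\cC$ with any of our complexes the differential
\begin{equation}\label{nabla}
\nabla(\omega\otimes v)=\delta\omega\otimes v+(-1)^{\deg\omega}\omega\otimes dv.
\end{equation}
Suppose also that we have additive maps $\sigma_j\colon\cC^i\otimes F^j_s\to\cC^i\otimes F^j_{s+1}$ with
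$d\sigma_j+\sigma_jd=1$. Define $u^j_s\in\cC^{s-1}\otimes F^j_s$ by
\begin{equation}\label{udef}
u^j_1=\sigma_j1,\qquad u^j_{s+1}=(-1)^{s+1}\sigma_j\delta u^j_s.
\end{equation}
Then $du^j_1=1$, and by induction $d\delta u^j_s=0$ and $du^j_{s+1}=(-1)^{s+1}\delta u^j_s$ for all
$s\ge1$. Of course $u^j_s=0$ for $s>m_j$. Hence $u^j=\sum_su^j_s$ is $\nabla$-closed in
$\cC\otimes P^j$. Multiplication in $\cC$, with the usual sign rule, is a chain map
$$
(\cC\otimes P^1)\otimes\cdots\otimes(\cC\otimes P^h)\to\cC\otimes P.
$$
The product $u=u^1\cdots u^h\in\cC\otimes P$ therefore has total degree zero and satisfies
\begin{equation}\label{closed}
\nabla u=0,\qquad\epsilon u=1.
\end{equation}
It is the sum of the terms
\begin{equation}\label{terms}
u_s=u^1_{s_1}\cdots u^h_{s_h}\in\cC^{|s|-h}\otimes P_{|s|-h},\qquad 1\le s_j\le m_j,
\end{equation}
where $|s|=s_1+\cdots+s_h$.

\begin{proof}[Proof of Theorem~\ref{prod}]
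Let $W$ be the blow-up of $J_1\cdots J_h$. Each $J_j\cO_W$ is then invertible, say equal to
$\cO_W(-G_j)$. Lift a homogeneous system of parameters of the special fiber ring to $\ell$ homogeneous
elements of the Rees algebra. Their common zero set in $W$ is closed and does not meet the closed fiber, so
it is empty. Thus $W$ is covered by $\ell$ affine open sets. This property persists when we pass to a model
finite over $W$, so we may assume that $\phi$ is a section of $\cO_W(-\sum s_jG_j)$ for
each of the finitely many $s$ in the theorem.

Let $\cC$ be the ordered \v Cech complex of this covering, with values in the fraction field of $R$
and with the cup product. On each intersection of the open sets we can write
$1=\sum_\alpha y_\alpha g_{j\alpha}$ with sections $y_\alpha$ of $\cO_W(G_j)$, and on the corresponding
component of a cochain we let $\sigma_j=\sum_\alpha y_\alpha\theta_{j\alpha}$. By \eqref{homot},
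$d\sigma_j+\sigma_jd=1$. It is clear from \eqref{udef} that the term $u_s$ in \eqref{terms} has coefficients in
$\cO_W(\sum s_jG_j)$. Moreover $\cC^i=0$ for $i\ge\ell$, so $u_s=0$ unless $|s|\le\ell+h-1$.
It follows that $\phi u$ has coefficients in $\cO_W$. By \eqref{closed} it defines a class in
$\mathbb H^0(W,\cO_W\otimes P)$ that is mapped to $\phi$, and Lemma~\ref{split} gives
$\phi\in J_1\cdots J_h$.
\end{proof}

\section{An explicit division formula}\label{sec5}

For holomorphic functions the construction in Section~\ref{sec4} can be combined with the weighted
integral formulas of \cite{A1}, as is done for maximal minors in \cite[Section~4]{A}.
Let $\Omega\subset\C^n$ be an open ball that contains the closure of the unit ball $\B$. Let the
$S_j$ be polynomial rings over $\C$, so that the resolutions consist of free modules, and let
$S_j\to\cO(\Omega)$ be given by holomorphic maps. We define $g_j=(g_{j\alpha})$, $\theta_{j\alpha}$, $P$,
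and $\epsilon$ as before, now over $\cO(\Omega)$. We assume that no $g_j$ vanishes identically, and that
$\phi\in\cO(\Omega)$ satisfies
\begin{equation}\label{size}
|\phi|\le C|g_1|^{s_1}\cdots|g_h|^{s_h}\quad\text{if } 1\le s_j\le m_j\text{ and }|s|\le n+h-1.
\end{equation}
The entries of $\epsilon$ are the products $g_{1\alpha_1}\cdots g_{h\alpha_h}$, so the problem
is to solve $\epsilon\psi=\phi$.

Let $|g|=|g_1|\cdots|g_h|$, let $\cC$ be the algebra of smooth $(0,*)$-forms on $\{|g|>0\}$ with
$\delta=\dbar$, and let
$$
\sigma_j=\sum_\alpha\frac{\bar g_{j\alpha}}{|g_j|^2}\,\theta_{j\alpha}.
$$
Then \eqref{udef} and \eqref{terms} define a form $u$ that satisfies \eqref{closed}. Let $F$ be the complex
$P$ augmented by $\epsilon$, so that $F_0=\cO(\Omega)$ and $F_{i+1}=P_i$.

\begin{lma}\label{current}
The form $|g|^{2\lambda}\phi u$, defined for $\operatorname{Re}\lambda\gg0$, continues analytically, as a current,
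to a neighborhood of $\lambda=0$. Its value $U$ at $\lambda=0$, considered as an $F$-valued current,
satisfies $\nabla U=\phi$.
\end{lma}

\begin{proof}
The statement is local in $\Omega$. Take a smooth modification $\tau$ such that, locally upstairs,
$\tau^*g_j=g_j^0g_j'$ for all $j$, with a monomial $g_j^0$ and a nonvanishing tuple $g_j'$. Then
$g_j^0\tau^*\sigma_j$ is smooth. Hence $\tau^*(\phi u_s)$ is a smooth $(0,|s|-h)$-form multiplied by
$\tau^*\phi/\prod(g_j^0)^{s_j}$. The continuation therefore exists, and $U=\tau_*\tilde U$, where
$\tilde U$ is the principal value current of $\tau^*(\phi u)$. By \eqref{size}, the quotient above is
holomorphic if $|s|-h\le n-1$. Thus every component of $\tilde U$ is either smooth or of bidegree $(0,n)$.
In both cases $\dbar$ commutes with taking principal values, as $d$ always does. Now \eqref{closed}
gives $\nabla\tilde U=\tau^*\phi$, and the lemma follows.
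\end{proof}

From now on $\zeta$ is the variable of integration and $z$ is a parameter. Let $\delta_\eta$ be
contraction with $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$. The forms in
$d\zeta_1,\ldots,d\zeta_n$ with coefficients in $\cO(\Omega\times\Omega)$, with the differential $-\delta_\eta$,
make up a Koszul resolution $L$ of the ring of holomorphic functions on the diagonal. Restriction to the
diagonal is therefore a surjective quasi-isomorphism $L\otimes F(z)\to F$. Hence the restriction map
$F(\zeta)\to F$ lifts, one degree at a time, to a chain map
$$
\cH\colon F(\zeta)\to L\otimes F(z)
$$
that is the identity on $F_0$. Up to signs, its components are the Hefer morphisms of \cite{A1}. We put
$\cH(\omega\otimes v)=\omega\wedge\cH v$ for $(0,*)$-currents $\omega$, and let $\cH^1$ be the component of $\cH$
with values in $L\otimes F_1$.

Finally, let $\chi$ be a smooth function with compact support in $\Omega$, equal to $1$ near $\overline\B$, and for
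$z\in\B$ let
$$
w=\chi-\dbar\chi\wedge\sum_{l=1}^n\varsigma\wedge(\dbar\varsigma)^{l-1},\qquad
\varsigma=\frac{1}{2\pi i}\frac{\partial|\zeta|^2}{|\zeta|^2-\bar\zeta\cdot z}.
$$
This smooth form has compact support and is holomorphic in $z$. By \cite{A1} it satisfies
$(\dbar-\delta_\eta)w=0$, and $\int\phi w=\phi(z)$. As usual, only the component of bidegree $(n,n)$ is integrated.

\begin{thm}
If \eqref{size} holds, then
$$
\psi(z)=\int w\wedge\cH^1U
$$
is holomorphic in $\B$ and solves $\epsilon(z)\psi(z)=\phi(z)$.
\end{thm}

\begin{proof}
Let $\nabla'$ be the operator \eqref{nabla} on $F(z)$-valued currents, with $\delta=\dbar-\delta_\eta$ and with
$d$ evaluated at $z$. Since $\cH$ is a holomorphic chain map and $\delta_\eta$ annihilates $(0,*)$-currents,
Lemma~\ref{current} gives $\nabla'\cH U=\cH\nabla U=\phi$. Hence $\nabla'(w\wedge\cH U)=\phi w$.
The $F_0$-valued component of bidegree $(n,n)$ of this identity says that
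$$
\epsilon(z)(w\wedge\cH^1U)_{n,n}-\phi w_{n,n}
$$
is $\dbar$ of a current with compact support. By Stokes' theorem, $\epsilon(z)\psi(z)=\phi(z)$.
The function $\psi$ is holomorphic because $w$ and $\cH$ are holomorphic in $z$.
\end{proof}

With $h=1$ and $\fb_1=I_t(X)$ we get, for every $t$, an explicit expression of $\phi$ as a combination of the
$t$-minors $g$ of a holomorphic matrix, as soon as $|\phi|\le C|g|^{\min(n,c_t)}$ near $\overline\B$.

\end{document}
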